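\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\CE}{\textsc{Clustering Explanation}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\Explain}{\textsc{Explain}}

\title{Finding a Good Explanation for Clustering by Plain Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A threshold tree describes a clustering by axis-parallel cuts, using one leaf per cluster. Bandyapadhyay, Fomin, Golovach, Lochet, Purohit, and Simonov proved that $2^{2\min\{s,k\}}\cdot n^{2d}\cdot(dn)^{\Oh(1)}$ time suffices to decide whether a given $k$-clustering of $n$ points in $\mathbb{R}^d$ has such a description once at most $s$ outliers are removed.

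We give a short proof of this theorem. Exhaustive branching already meets the bound, provided that it never solves the same subproblem twice. The analysis is a single counting lemma, and it improves the dependence on $s$ from $4^s$ to $2^s$. We also shorten the other long argument in their paper, the hardness proof for explainable $k$-means and $k$-median.
\end{abstract}

\section{Introduction}

A clustering produced by $k$-means or $k$-median can be hard to interpret, because membership in a cluster may depend on every feature of a point. Dasgupta, Frost, Moshkovitz, and Rashtchian~\cite{DFMR} proposed to use clusterings defined by a \emph{threshold tree}, a decision tree with $k$ leaves in which each test compares one coordinate with a number. Bandyapadhyay et al.~\cite{BFGLPS} then studied the complexity of two tasks:
\begin{itemize}
\item describing a given clustering by such a tree after removing at most $s$ points, a problem they named \CE;
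\item finding the tree whose clustering has the least cost.
\end{itemize}

Their main result on the first task is an exact algorithm with running time $2^{2\min\{s,k\}}\cdot n^{2d}\cdot(dn)^{\Oh(1)}$ \cite[Theorem~2]{BFGLPS}. It fills a table indexed by a box and a ``proper'' family of clusters. An entry counts lost points both inside and outside its box, so sibling entries overlap and the recurrence needs a correction term. The recurrence is verified in both directions through several pages of counting identities. We know of no other proof of the theorem.

Related algorithms are known for neighboring problems. Dynamic programming over boxes finds smallest decision trees~\cite{Kobourov} and optimal trees for fixed centers~\cite{Kulkarni}, but there the two sides of a cut do not compete for the same cluster. For $d=1$, \CE{} is essentially convex recoloring of a path, which is NP-hard~\cite{MoranSnir} and can be solved by dynamic programming over sets of colors~\cite{Ponta}.

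For the second task, Bandyapadhyay et al.\ proved W[2]-hardness in $k$ \cite[Theorem~8]{BFGLPS}. The later reductions of Laber~\cite{Laber} and of Gupta, Pittu, Svensson, and Yuan~\cite{GPSY} concern hardness of approximation rather than the parameter $k$.

\medskip\noindent\textbf{Our contributions.}
Our main contribution is a short proof of \cite[Theorem~2]{BFGLPS}, with the better factor $2^{\min\{s,2k\}}$ in place of $2^{2\min\{s,k\}}$. We take a subproblem to be just a set of points and a deletion budget. A point is paid for when it is deleted and is never seen again, so the recursion is a restatement of the definition of a threshold tree. The algorithm needs no boxes, families of clusters, or correction term.

Boxes enter only when we count subproblems. A subproblem with remaining budget $t$ is determined by its bounding box and at most $s-t$ bits, and it branches in at most $2^t$ ways per cut. The product is $2^s$. The whole proof is in Section~\ref{sec:explanation} and uses no outside result.

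Several ingredients are borrowed. The idea of describing a subproblem by a box and one bit for each cluster crossing its boundary is from~\cite{BFGLPS}. Discarding the points that fall on the wrong side of a cut is the basic step of the greedy algorithms in~\cite{DFMR} and \cite[Section~3.1]{BFGLPS}. Caching subproblems is standard in the search for optimal decision trees~\cite{DL8,MurTree}. What we add is the observation that the budget alone keeps the cached search small.

Section~\ref{sec:explainable} is independent of the main proof. There we keep the reduction of \cite[Theorem~8]{BFGLPS}, up to the multiplicities of points, and replace its coordinate-wise estimates by one inequality that covers means and medians together.

\section{Preliminaries}

\paragraph{Clusterings.}
Throughout, $X$ is a collection of $n$ points in $\mathbb{R}^d$. Points may coincide and are then still treated as different elements. A \emph{$k$-clustering} is a partition of $X$ into $k$ \emph{clusters}. The means cost and the median cost of a cluster $P$ are
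\[
\cost_2(P)=\min_{c\in\mathbb{R}^d}\sum_{x\in P}\|x-c\|_2^2
\qquad\text{and}\qquad
\cost_1(P)=\min_{c\in\mathbb{R}^d}\sum_{x\in P}\|x-c\|_1 .
\]
The cost of a clustering is the sum over its clusters. Costs are needed only in Section~\ref{sec:explainable}.

\paragraph{Threshold trees.}
A \emph{cut} $(i,\theta)$ has a left side $\{x: x[i]\le\theta\}$ and a right side $\{x: x[i]>\theta\}$. We may take $\theta$ to be the $i$-th coordinate of a point of $X$, so there are at most $dn$ cuts. A \emph{threshold tree} is a full binary tree with a cut at each internal node. The cuts route every point to a leaf. A $k$-clustering is \emph{explainable} if it is the partition given by a threshold tree with $k$ leaves. As in~\cite{BFGLPS}, clusters may be empty. Empty leaves can be added or removed freely, by inserting or contracting a cut that sends all points to one side.

\section{Clustering Explanation}\label{sec:explanation}

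\paragraph{The problem.}
An instance of \CE{} consists of a clustering $\{C_1,\dots,C_k\}$ of $X$ and an integer $s\ge0$; we may assume $s,k\le n$. Call a set $Z\subseteq X$ \emph{explainable} if the clustering $\{C_1\cap Z,\dots,C_k\cap Z\}$ is explainable. The question is whether some explainable set omits at most $s$ points of $X$. Removing the empty leaves of a tree and looking at its root gives the following form of the definition.

\begin{observation}\label{obs:def}
A set $Z$ is explainable if and only if it is contained in one cluster, or some cut partitions it into two nonempty explainable sets such that no cluster meets both.
\end{observation}

\subsection{Exact algorithm}

We guess the first cut, guess on which side each cluster survives, and recurse. Since $\min\{s,2k\}\le2\min\{s,k\}$, the next theorem implies \cite[Theorem~2]{BFGLPS}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \CE{} with running time $2^{\min\{s,2k\}}\cdot n^{2d}\cdot(dn)^{\Oh(1)}$.
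\end{theorem}

Fix a set $Y\subseteq X$ and a cut. The cut \emph{splits} a cluster $C$ if $C\cap Y$ has points on both sides. For each split cluster, choose one side to keep and delete its points on the other side. Let $Y_1$ and $Y_2$ be what remains of $Y$ on the left and on the right. If both are nonempty, we call $(Y_1,Y_2)$ a \emph{division} of $Y$. Its \emph{price} is the number of deleted points. No cluster meets both $Y_1$ and $Y_2$, and the price is at least the number of split clusters.

\paragraph{The algorithm.}
We call $\Explain(X,s)$, where $\Explain(Y,t)$ does the following.
\begin{enumerate}
\item If all but at most $t$ points of $Y$ lie in one cluster, return \emph{yes}.
\item Try every cut that splits at most $t$ clusters, every division $(Y_1,Y_2)$ along it with price $w\le t$, and all integers $t_1,t_2\ge0$ with $t_1+t_2=t-w$. If $\Explain(Y_1,t_1)$ and $\Explain(Y_2,t_2)$ both return \emph{yes}, return \emph{yes}.
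\item Return \emph{no}.
\end{enumerate}
Answers are stored in a trie under the key $(Y,t)$. Thus each distinct call is executed once, and a repeated call takes polynomial time.

\begin{lemma}\label{lem:correct}
$\Explain(Y,t)$ returns yes if and only if $Y$ has an explainable subset $Z$ with $|Y\setminus Z|\le t$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. A \emph{yes} in Step~1 is clearly right. A \emph{yes} in Step~2 gives explainable sets $Z_j\subseteq Y_j$ with $|Y_j\setminus Z_j|\le t_j$ for $j=1,2$. They lie on opposite sides of a cut and share no cluster. Hence their union is explainable, and it omits at most $w+t_1+t_2=t$ points of $Y$.

Conversely, suppose that $Z$ exists. If it lies in one cluster, Step~1 returns \emph{yes}. Otherwise take the cut and the partition $(Z_1,Z_2)$ of Observation~\ref{obs:def}. For each split cluster, keep the side containing its points of $Z$, or either side if it has none. This gives a division with $Z_j\subseteq Y_j$, whose price $w$ satisfies
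\[
w+|Y_1\setminus Z_1|+|Y_2\setminus Z_2|=|Y\setminus Z|\le t .
\]
So Step~2 can use this division with budgets $t_j\ge|Y_j\setminus Z_j|$, and both calls return \emph{yes}.
\end{proof}

The \emph{bounding box} of a nonempty set $Y\subseteq X$ is the smallest closed axis-parallel box containing it. Each of its $2d$ faces passes through a point of $X$, so there are at most $n^{2d}$ bounding boxes.

\begin{lemma}\label{lem:count}
For every budget $t$ and box $B$, the algorithm calls $\Explain(Y,t)$ for at most $2^{\min\{s-t,k\}}$ different sets $Y$ with bounding box $B$.
\end{lemma}

\begin{proof}
Take such a set $Y$ and a chain of recursive calls leading from $(X,s)$ to $(Y,t)$. The divisions in the chain delete at most $s-t$ points in total. Each of their cuts has $Y$, and hence all of $B$, on one side, which we call the near side.

Let $C$ be a cluster that meets $B$. The points of $C\cap B$ are on the near side of every cut, so each division passes on all of them or none. Therefore $C\cap Y$ is either $C\cap B$ or empty.

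If $C\not\subseteq Y$, consider the first division that does not pass on the whole of $C$. Its cut splits $C$, since otherwise $C$ would lie on the near side and be passed on intact. Thus $C\not\subseteq B$, and this division deletes a point of $C$.

It follows that every cluster contained in $B$ is contained in $Y$, and that at most $\min\{s-t,k\}$ clusters have points both inside and outside $B$. Given $B$, one bit for each of these clusters determines $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:correct}. By Lemma~\ref{lem:count}, it executes at most $2^{\min\{s-t,k\}}\cdot n^{2d}$ calls with budget $t$. Each of them tries at most $2^{\min\{t,k\}}$ choices of sides per cut, and so takes $2^{\min\{t,k\}}\cdot(dn)^{\Oh(1)}$ time apart from its subcalls. Since
\[
\min\{s-t,k\}+\min\{t,k\}\le\min\{s,2k\},
\]
summing over $t=0,\dots,s$ gives the bound.
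\end{proof}

\begin{remark}
Storing the successful choice with each \emph{yes} recovers the outliers and the tree. Also, the factor $2^{\min\{s,2k\}}$ can be replaced by $\min\{2^s,3^k\}$. Indeed, once $t$, $B$, and the cut are fixed, the set $Y$ and the choice of sides are determined by saying whether each cluster is absent from $Y$, kept on the left, or kept on the right.
\end{remark}

\section{Explainable Clustering}\label{sec:explainable}

\subsection{Hardness}

In \HS{} we are given nonempty sets $A_1,\dots,A_m\subseteq\{1,\dots,d\}$ and a positive integer $\ell\le d$. The question is whether some $\ell$ elements together meet every $A_i$. This problem is NP-hard and is W[2]-hard with parameter $\ell$. Moreover, an algorithm with running time $g(\ell)(d+m)^{o(\ell)}$, for computable $g$, refutes the Exponential Time Hypothesis (ETH)~\cite[Chapters~13 and~14]{Cygan}.

The next statement implies \cite[Theorem~8]{BFGLPS}. We phrase its last part relative to \HS{} because a subexponential algorithm for 3-SAT has recently been reported (see~\cite{FirbasSorge}), and the reduction does not depend on the status of ETH.

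\begin{theorem}\label{thm:hard}
For each of the two costs, deciding whether $n$ points of $\{0,1\}^d$ have an explainable $k$-clustering of cost at most a given integer $\beta$ is NP-complete, and W[2]-hard with parameter $k$. An $f(k)\cdot n^{o(k)}$-time algorithm for it would solve \HS{} in $f(\ell+1)(d+m)^{o(\ell)}$ time.
\end{theorem}

Both costs are controlled by one estimate.

\begin{lemma}\label{lem:cost}
Let $P$ be a nonempty collection of binary points, let $c$ be a binary point, and put $D=\sum_{x\in P}\|x-c\|_1$. Then $D-D^2/|P|\le\cost_2(P)\le\cost_1(P)\le D$.
\end{lemma}

\begin{proof}
The last inequality holds by definition. The middle one holds because $P$ has a binary median, and $\|x-y\|_2^2=\|x-y\|_1$ for binary $x,y$. For the first, the variance identity gives $\cost_2(P)=D-\|\sum_{x\in P}(x-c)\|_2^2/|P|$, and the norm here is at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
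Given an instance of \HS{} with $m\ge1$, put $N=\sum_i|A_i|$ and $M=4N^2$. Let $X$ consist of the indicator vectors of $A_1,\dots,A_m$, of $M$ copies of each unit vector $e_j$, and of $4(N+Md)^2$ copies of the origin $e_0$. Set $k=\ell+1$ and $\beta=N-m+M(d-\ell)$.

In any threshold tree, let $P_0$ be the leaf containing the origin, and put $D_0=\sum_{x\in P_0}\|x\|_1$. The points of $X$ have $N+Md$ ones in total, so $D_0^2/|P_0|\le1/4$. Let $S$ be the set of coordinates tested on the path to $P_0$, ignoring cuts that have the whole cube on one side. Then $|S|\le\ell$, and $P_0$ consists of the points that vanish on $S$.

If $|S|<\ell$, then $D_0\ge M(d-\ell+1)$. By Lemma~\ref{lem:cost}, the cost is at least $M(d-\ell)+M-1/4>\beta$.

If $|S|=\ell$, then all internal nodes lie on the path. Every set of $\ell$ coordinates arises as $S$ in this way. For each $j\in S$, the leaf $P_j$ cut off by coordinate $j$ consists of the $M$ copies of $e_j$ and some indicator vectors with $x[j]=1$. Put $D_j=\sum_{x\in P_j}\|x-e_j\|_1$. Then $\sum_{j\in S}D_j\le N$, so $\sum_{j\in S}D_j^2/|P_j|\le N^2/M=1/4$.

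Suppose that $S$ meets exactly $h$ of the sets $A_i$. There are $M\ell+h$ points outside $P_0$, and each contributes its number of ones minus one. Hence
\[
D_0+\sum_{j\in S}D_j=N+Md-(M\ell+h)=\beta+(m-h).
\]
By Lemma~\ref{lem:cost}, both costs lie between $\beta+(m-h)-1/2$ and $\beta+(m-h)$. They are therefore at most $\beta$ exactly when $h=m$.

So cost at most $\beta$ is achievable if and only if there is a hitting set of size $\ell$. The reduction takes polynomial time and has $k=\ell+1$, which gives all the lower bounds. The tree is a certificate for membership in NP.
\end{proof}

\section{Conclusion}

We have shown that branching with stored answers solves \CE{} in time $\min\{2^s,3^k\}\cdot n^{2d}\cdot(dn)^{\Oh(1)}$. The argument leaves the factor $n^{2d}$ untouched. Is the problem fixed-parameter tractable in $s+d$? For the related problem of finding a smallest decision tree, the dimension alone is a W[1]-hard parameter~\cite{Kobourov}.

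\end{document}
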